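\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16cm,height=23cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\bc}{bc}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Dinf}{\mathcal{D}_{\infty}}
\newcommand{\Dplus}{\mathcal{D}_{\infty,+}}
\newcommand{\Hinf}{\mathcal{H}_{\infty}}

\title{Bases and optimal gap conditions for\\ Fr\'echet spaces of general Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

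\begin{document}
\maketitle

\begin{abstract}
Defant, Fern\'andez-Vidal, Schoolmann and Sevilla-Peris proved that the space $\Dplus(\lambda)$ of Dirichlet series $\sum a_ne^{-\lambda_ns}$ which converge to a bounded function on every half plane $[\re>\sigma]$, $\sigma>0$, is a Fr\'echet space exactly when Bohr's theorem holds for $\lambda$, and that the monomials are then a basis. We show that the basis property is in fact equivalent to Bohr's theorem, which answers a question of theirs. Under the growth condition $\log\log n=o(\lambda_n)$, we then determine exactly when the sizes of the gaps $\lambda_{n+1}-\lambda_n$ force these properties. The resulting criterion is strictly weaker than those of Bohr, Landau and Bayart. We also remove Bohr's theorem from the characterisation of nuclearity.
\end{abstract}

\section{Introduction}

A frequency is a sequence $\lambda=(\lambda_n)$ of non-negative real numbers which increases strictly to infinity, and the series $\sum a_ne^{-\lambda_ns}$ with complex coefficients are called $\lambda$-Dirichlet series. One of the oldest questions about them is whether a limit function which extends boundedly to $[\re>0]$ forces uniform convergence on all smaller half planes. When it always does, Bohr's theorem is said to hold for $\lambda$.

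Bohr \cite{Bohr} and Landau \cite{Landau} proved this under lower bounds for the gaps $\lambda_{n+1}-\lambda_n$, and Neder \cite{Neder} showed that it can fail. The weakest known condition of this kind is Bayart's condition (NC) from \cite{Bayart}. See \cite{Schoolmann} and \cite{DT} for accounts of the subject.

The question has a functional analytic side. Extending work of Bonet \cite{Bonet} on ordinary Dirichlet series, Defant, Fern\'andez-Vidal, Schoolmann and Sevilla-Peris \cite{DFSS} studied the metrizable space $\Dplus(\lambda)$. Their main theorem says that it is complete, barrelled or Montel if and only if Bohr's theorem holds for $\lambda$, and that in this case the monomials $e^{-\lambda_ns}$ form a basis. They left the converse of the last statement open, since the uniform boundedness principle is not available without Bohr's theorem, and asked for a frequency which fails Bohr's theorem although the monomials are a basis.

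Our first aim is to show that there is no such frequency (Theorem~\ref{thm:basis}). We do this by computing, for every $\lambda$, the width of the widest strip on which a $\lambda$-Dirichlet series can converge to a bounded function without converging uniformly (Theorem~\ref{thm:strip}).

Our main aim is to read these equivalent properties off the gaps of $\lambda$. Arbitrarily small perturbations make a frequency $\Q$-linearly independent, and then Bohr's theorem holds \cite{Schoolmann}. So the most that a condition on the sizes of the gaps can decide is whether Bohr's theorem holds for \emph{all} frequencies with gaps of these sizes. In Theorem~\ref{thm:gaps} we settle this whenever $\log\log n=o(\lambda_n)$, a class which contains every frequency satisfying (NC). The only obstruction is a finite configuration of frequencies which we call a nest. The resulting criterion is strictly weaker than (NC). Bayart's condition is itself the exact answer to a related question: it holds if and only if Bohr's theorem survives every enlargement of the gaps (Theorem~\ref{thm:NC}).

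The main tool is a pair of estimates for basis constants of finite systems of exponentials (Theorem~\ref{thm:finite}). The upper estimate combines Riesz products with an induction on additive dimension. The lower estimate is a random construction in the spirit of Bourgain's sums of $N$ sines with supremum $O(N^{2/3})$ \cite{Bourgain}, with the difference that here the gaps are prescribed.

Finally, we show that the Hardy-type spaces $\mathcal H_{1,+}(\lambda)$ and $\mathcal H_{\infty,+}(\lambda)$ are nuclear only if $\log n=o(\lambda_n)$, which in \cite{DFSS} required Bohr's theorem. We do not obtain a gap characterisation without the growth condition. The borderline frequency $(\log\log n)$, also asked about in \cite{DFSS}, is settled here only under a case of Schanuel's conjecture; all other results are unconditional.

\section{Preliminaries}

We fix notation and state the known results that we use. The letters $C$ and $c$ denote positive constants which may change from line to line.

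\subsection{Dirichlet series}

Write $\Lambda=\{\lambda_n: n\in\mathbb N\}$ and $L(\lambda)=\limsup_n(\log n)/\lambda_n$. For $D=\sum a_ne^{-\lambda_ns}$, let $\sigma_u(D)$ be the infimum of those $\sigma$ for which $D$ converges uniformly on $[\re>\sigma]$, and $\sigma_b(D)$ the infimum of those for which it converges there to a bounded function. Then $\sigma_b\le\sigma_u$. A series which converges at $s=0$ converges on $[\re>0]$.

The space $\Dinf(\lambda)$ consists of the series which converge on $[\re>0]$ to a bounded function, and carries the supremum norm. Its coefficient functionals are continuous. The space $\Dinf^{\mathrm{ext}}(\lambda)$ consists of the somewhere convergent series whose sum has a bounded holomorphic extension to $[\re>0]$. Bohr's theorem for $\lambda$ means that $\sigma_u(D)\le0$ for all $D\in\Dinf^{\mathrm{ext}}(\lambda)$.

Bayart \cite[Section~3]{Bayart} proved Bohr's theorem under the condition
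\begin{equation}\tag{NC}
\forall\delta>0\ \exists C>0\ \forall n\ \exists m>n:\quad
\log\frac{\lambda_m+\lambda_n}{\lambda_m-\lambda_n}+(m-n)\le Ce^{\delta\lambda_n}.
\end{equation}
We use it in an equivalent form: for every $\delta>0$ and all large $n$,
\begin{equation}\label{NC2}
\lambda_{n+K}-\lambda_n\ge e^{-K},\qquad\text{where }K=\lceil e^{\delta\lambda_n}\rceil .
\end{equation}
Indeed, (NC) with $\delta/2$ gives $m\le n+K$ and $\lambda_m-\lambda_n\ge e^{-K}$ for large $n$. For the converse take $m=n+K$.

Let $G$ be the Bohr compactification of $\R$. It contains $\R$ as a dense subgroup, and the functions $e_\xi(t)=e^{-i\xi t}$ extend to its characters. The Hardy space $\mathcal H_p(\lambda)$ of \cite{DS1} consists of the series $\sum a_ne^{-\lambda_ns}$ for which $\sum a_ne_{\lambda_n}$ is the Fourier series of some $g\in L_p(G)$, with norm $\|g\|_p$. By \cite{DS2} (see also \cite[Section~3.2]{Bayart}),
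\begin{equation}\label{incl}
\Dinf(\lambda)\subset\Dinf^{\mathrm{ext}}(\lambda)\subset\Hinf(\lambda).
\end{equation}
We also need the Carleson theorem of Defant and Schoolmann \cite{DS3}: there is $C_0$ such that for all square summable $(a_n)$
\begin{equation}\label{carleson}
\Big\|\sup_N\Big|\sum_{n\le N}a_ne_{\lambda_n}\Big|\Big\|_{L_2(G)}\le C_0\Big(\sum|a_n|^2\Big)^{1/2}.
\end{equation}
Lastly, the Bohr--Cahen formula (see \cite[Proposition~4.3]{DFSS}) gives
\begin{equation}\label{cahen}
\sigma_u(D)\le\limsup_{x\to\infty}\frac1x\log^+\Big\|\sum_{\lambda_n<x}a_ne_{\lambda_n}\Big\|_\infty .
\end{equation}

\subsection{Fr\'echet spaces}

Put $D_\sigma=\sum a_ne^{-\lambda_n\sigma}e^{-\lambda_ns}$. Following \cite{DFSS}, a normed space $\mathfrak X(\lambda)$ of $\lambda$-Dirichlet series is admissible if the monomials belong to it and have norm one, the coefficient functionals are uniformly bounded, and $D\mapsto D_\sigma$ is bounded on it for each $\sigma>0$. Then $\mathfrak X_+(\lambda)$ is the space of all $D$ with $D_\sigma\in\mathfrak X(\lambda)$ for every $\sigma>0$, with the norms $\|D\|_k=\|D_{1/k}\|_{\mathfrak X(\lambda)}$. This defines $\Dplus(\lambda)$ and $\mathcal H_{p,+}(\lambda)$. The next statement collects Theorems~5.2, 5.4--5.6 and Proposition~4.8 of \cite{DFSS}.

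\begin{theorem}\label{thm:known}
Let $\lambda$ be a frequency.
\begin{enumerate}[(i)]
\item Each of the properties complete, barrelled and Montel holds for $\Dplus(\lambda)$ if and only if Bohr's theorem holds for $\lambda$. In that case the monomials are a basis of $\Dplus(\lambda)$.
\item If $L(\lambda)=0$, then $\Dplus(\lambda)$ is nuclear, and so is $\mathfrak X_+(\lambda)$ for each admissible Banach space $\mathfrak X(\lambda)$.
\end{enumerate}
\end{theorem}

\subsection{Multipliers}\label{sec:mult}

For a finite set $E\subset\R$, let $\Pol(E)$ be the space of all $f=\sum_{\xi\in E}c_\xi e_\xi$ with the supremum norm on $\R$. We have $|c_\xi|\le\|f\|_\infty$. For a function $\phi$ put $T_\phi f=\sum\phi(\xi)c_\xi e_\xi$. If $\phi(\xi)=\int e^{-i\xi u}\,d\nu(u)$ on $E$, then
\[
T_\phi f(t)=\int f(t+u)\,d\nu(u),\qquad\text{so that}\qquad\|T_\phi\|\le\|\nu\|.
\]
The same bound holds for all translates and dilates of $\phi$. Such a $\nu$ exists if $\phi$ has compact support and is smooth, or continuous and piecewise linear. By Bochner's theorem, $T_\phi$ is a contraction if $\phi$ is continuous and positive definite on $\R$ (or on $\Z$, when $E\subset\Z$) and $\phi(0)=1$. Examples are $\Delta(\xi)=\max(0,1-|\xi|)$ and $e^{-\sigma|\xi|}$ for $\sigma>0$.

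Let $S_xf=\sum_{\xi<x}c_\xi e_\xi$, and let $\|S_x\|_E$ be the norm of $S_x$ on $\Pol(E)$. By translation invariance this is also the norm of the functional $f\mapsto S_xf(0)$. The basis constant
\[
\bc(E)=\max_{x\in\R}\|S_x\|_E
\]
increases with $E$, and does not change when $E$ is translated or multiplied by a positive number.

\section{Basis constants of finite sets}

In this section we describe, up to powers and logarithms, how large $\bc(E)$ can be when only the sizes of the gaps of $E$ are known.

\subsection{Nests}

The \emph{gaps} of a finite set of reals are the distances between its consecutive points. The \emph{scale} of a number $g>0$ is $\lfloor\log_2g\rfloor$. Fix a centre $x\in\R$. For a finite non-empty set $A\not\ni x$ let
\begin{itemize}
\item $s(A)$ be the number of different scales among the gaps of $A\cup\{x\}$,
\item $r(A)$ be the smallest gap of $A\cup\{x\}$,
\item $R(A)=\max_{a\in A}|a-x|$.
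\end{itemize}
Given $h\in\mathbb N$, we call $A$ an \emph{$h$-layer} if it has the same number $n(A)$ of points on each side of $x$ and
\[
n(A)\ge h\,s(A).
\]
An \emph{$h$-nest} consists of $h$-layers $A_1,\dots,A_h$ with a common centre such that
\[
2R(A_k)\le r(A_{k+1})\qquad(1\le k<h).
\]
Its radius is $R(A_h)$. So each layer has many more points than scales, and lies well inside the middle gap of the next layer. Since $r(A)\le R(A)$, we have
\begin{equation}\label{geom}
R(A_k)\le2^{-j}r(A_{k+j})\qquad(j\ge1),
\end{equation}
and any $h'$ of the layers form an $h'$-nest. The model is the set of $2h^2$ integers
\begin{equation}\label{model}
Z_h=\big\{\pm j(2h)^{k-1}:1\le j,k\le h\big\},
\end{equation}
which is an $h$-nest with centre $0$ and diameter $(2h)^h$.

We write $h(E)$ for the largest $h$ such that $E$ contains an $h$-nest, and $h(E)=0$ if there is none. The centre need not belong to $E$.

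\begin{theorem}\label{thm:finite}
There are absolute constants $C,c>0$ such that the following holds for all $N\ge2$ and all $E\subset\R$ with $|E|\le N$.
\begin{enumerate}[(i)]
\item $\bc(E)\le C\,(1+h(E))^2(\log N)^4$.
\item Suppose that $E$ contains an $h$-nest with centre $x$ and radius $R$. Then there is a piecewise linear homeomorphism $\Phi$ of $\R$, with slopes in $[1-1/N,1+1/N]$ and equal to the identity outside $[x-2R,x+2R]$, such that
\[
\bc(\Phi(E))\ge c\,\frac{\sqrt h}{\log N}.
\]
\end{enumerate}
\end{theorem}

\subsection{The upper estimate}

We begin with sets of integers. A finite set $Q\subset\Z$ is quasi-independent if its $2^{|Q|}$ subset sums are distinct. Let $\dim A$ be the largest cardinality of a quasi-independent subset of $A$, and put
\[
\langle Q\rangle_M=\Big\{\sum_{q\in Q}m_qq: m_q\in\Z,\ |m_q|\le M\Big\}.
\]
If $Q\subset A$ is quasi-independent and $|Q|=\dim A$, then $A\subset\langle Q\rangle_1$ by maximality. Counting subset sums shows that
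\begin{equation}\label{count}
2^{|Q'|}\le(2M|Q'|+1)^{|Q|}\qquad\text{for every quasi-independent }Q'\subset\langle Q\rangle_M .
\end{equation}
In the next four lemmas $\ell$ is a positive integer. The first one is a known type of inequality from the theory of Sidon sets (compare M\'ela \cite{Mela}), and we include a proof.

\begin{lemma}\label{lem:riesz}
Let $E\subset\Z$ with $|E|\le2^\ell$, and let $Q\subset E$ be quasi-independent. Then $\sum_{q\in Q}|c_q|\le8\ell\|f\|_\infty$ for all $f=\sum c_ne_n\in\Pol(E)$.
\end{lemma}

\begin{proof}
Let $\|f\|_\infty\le1$ and choose $\theta_q$ with $c_qe^{i\theta_q}=|c_q|$. Consider the polynomial
\[
F(\rho)=\int_0^{2\pi}\!\!\int_0^{2\pi}f(t)e^{-i\theta}\prod_{q\in Q}\big(1+\rho\cos(qt+\theta_q+\theta)\big)\,\frac{dt\,d\theta}{4\pi^2}.
\]
Then $F'(0)=\frac12\sum_q|c_q|$. For $-1\le\rho\le1$ the product is non-negative and, by quasi-independence, has mean one in $t$. Hence $|F|\le1$ on $[-1,1]$.

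Expanding the product, we see that the moduli of the Taylor coefficients of $F$ add up to at most $\sum_n|c_n|b_n$, where $b_n$ is the $n$th Fourier coefficient of $\prod_q(1+\cos qt)$. As $0\le b_n\le1$, this sum is at most $2^\ell$. So the Taylor polynomial of $F$ of degree $\ell$ is bounded by $2$ on $[-\frac12,\frac12]$. Bernstein's inequality at the midpoint of this interval gives $|F'(0)|\le4\ell$.
\end{proof}

\begin{lemma}\label{lem:scales}
Let $A\subset\Z\setminus\{0\}$ with $|A|\le2^\ell$. Then the distances between distinct points of $A\cup\{0\}$ have at most $10\ell\dim A$ different scales.
\end{lemma}

\begin{proof}
Suppose that $v$ scales occur; clearly $v\le4^\ell$. Choose one distance of each scale, order them, and keep the first, the third, and so on. Each of these is more than twice the previous one, so they form a quasi-independent set $Q'$ with $|Q'|\ge v/2$. Moreover $Q'\subset\langle Q\rangle_2$ for some $Q$ with $|Q|=\dim A$. By \eqref{count}, $2^{v/2}\le(4^{\ell+1}+1)^{\dim A}\le2^{5\ell\dim A}$.
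\end{proof}

The following lemma is the main step. It says that $S_0$ can be large only if some set of small dimension has many points on \emph{both} sides of the origin. We write $A_-$ and $A_+$ for the negative and the positive part of a set $A$.

\begin{lemma}\label{lem:sep}
Let $E\subset\Z\setminus\{0\}$ with $|E|\le2^\ell$, and let $K\ge1$ be such that
\[
\min(|A_-|,|A_+|)\le K\dim A\qquad\text{for all }A\subset E.
\]
Then $\|S_0\|_E\le166K\ell^3$.
\end{lemma}

\begin{proof}
We show that every non-empty $A\subset E$ has a subset $A'$ with
\begin{equation}\label{step}
\dim A'\le\tfrac12\dim A\qquad\text{and}\qquad\|S_0\|_A\le83K\ell^2+\|S_0\|_{A'}.
\end{equation}
This suffices: non-empty subsets of $E$ have dimension between $1$ and $2^\ell$, so starting from $E$ we reach the empty set in at most $\ell+1\le2\ell$ steps.

Let $d=\dim A$, and let $A_*$ be one of $A_-$, $A_+$ with $|A_*|\le Kd$. As long as it is possible, remove from $A_*$ a quasi-independent set with more than $d/(10\ell)$ elements. At most $10\ell K$ sets are removed, and the remainder $U$ has dimension at most $d/(10\ell)$. Hence $U\subset\langle Q\rangle_1$ for a possibly empty set $Q\subset U$ with $|Q|\le d/(10\ell)$.

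Put $M=4^\ell$. Let $p$ be the distribution of $\sum_{q\in Q}X_qq$, where $(X_q)$ is uniformly distributed on the box $\{1,\dots,M\}^Q$, and define
\[
\phi(n)=\sum_{y\in\Z}\sqrt{p(y)p(y+n)}.
\]
This function is positive definite, satisfies $0\le\phi\le\phi(0)=1$, and vanishes outside $\langle Q\rangle_M$. The box shares a proportion of at least $1-|Q|/M$ of its points with each of its translates by a vector in $\{-1,0,1\}^Q$. Therefore
\begin{equation}\label{almost}
\phi(u)\ge\sum_y\min\big(p(y),p(y+u)\big)\ge1-\frac{|Q|}M\ge1-2^{-\ell}\qquad(u\in U).
\end{equation}
Let $A'=A\cap\langle Q\rangle_M$. By \eqref{count}, $2^{\dim A'}\le(2\cdot8^\ell+1)^{|Q|}\le2^{5\ell|Q|}$, so that $\dim A'\le d/2$.

Now take $f=\sum c_ne_n\in\Pol(A)$ with $\|f\|_\infty\le1$. Then $T_\phi f$ belongs to the unit ball of $\Pol(A')$, and $g=f-T_\phi f$ has norm at most $2$. We apply Lemma~\ref{lem:riesz} to $f$ and each removed set, and \eqref{almost} to $U$. This shows that the part $g_*$ of $g$ with frequencies in $A_*$ satisfies
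\[
\|g_*\|_\infty\le\sum_{n\in A_*}(1-\phi(n))|c_n|\le10\ell K\cdot8\ell+1 .
\]
Since $S_0g$ is either $g_*$ or $g-g_*$, we get $\|S_0g\|_\infty\le83K\ell^2$, and \eqref{step} follows.
\end{proof}

Next we pass to real frequencies by the classical device of piecewise linear interpolation. It allows us to ignore all structure below a given length $r$.

\begin{lemma}\label{lem:real}
Let $r>0$ and let $F\subset\R\setminus(-r,r)$ have at most $2^{\ell-1}$ elements. If $F$ contains no $h$-layer $A$ with centre $0$ and $r(A)\ge r$, then $\|S_0\|_F\le Ch\ell^4$.
\end{lemma}

\begin{proof}
We may assume that $r=1$. Let $\tilde F$ be the set of integers at distance less than $1$ from $F$. Then $0\notin\tilde F$ and $|\tilde F|\le2^\ell$. For $u\in\R$ put
\[
\phi_u(\xi)=\sum_{n\in\Z}\Delta(\xi-n)e^{-inu}=\int_0^1e^{-iu(\lfloor\xi+y\rfloor-\lfloor y\rfloor)}\,dy .
\]
The integrand has period one in $y$, so $\phi_u(\xi-\xi')=\int_0^1e^{-iu\lfloor\xi+y\rfloor}e^{iu\lfloor\xi'+y\rfloor}\,dy$. Thus $\phi_u$ is continuous and positive definite, and $\phi_u(0)=1$. Given $f=\sum c_\xi e_\xi\in\Pol(F)$, the function
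\[
g(u)=T_{\phi_u}f(0)=\sum_n\Big(\sum_\xi c_\xi\Delta(\xi-n)\Big)e^{-inu}
\]
therefore belongs to $\Pol(\tilde F)$ and has norm at most $\|f\|_\infty$. If $\xi\in F$ and $\Delta(\xi-n)\ne0$, then $\xi$ and $n$ have the same sign. Hence $S_0g(0)=S_0f(0)$, and $\|S_0\|_F\le\|S_0\|_{\tilde F}$.

It remains to verify the hypothesis of Lemma~\ref{lem:sep} for $\tilde F$ with $K=123h\ell$. Let $\emptyset\ne\tilde A\subset\tilde F$, and put $m=\min(|\tilde A_-|,|\tilde A_+|)$ and $n=\lfloor m/4\rfloor$. We may assume that $n\ge1$. On each side of the origin take the $4$th, $8$th, \dots, $4n$th point of $\tilde A$, counted from $0$. Replace each of them by a point of $F$ at distance less than $1$, and call the resulting set $A$.

The gaps of the chosen integers together with $0$ are at least $4$, and they change by less than $2$. So $r(A)\ge1$, and the scale of each gap changes by at most one. Lemma~\ref{lem:scales} gives $s(A)\le30\ell\dim\tilde A$. Since $A$ is not an $h$-layer, $n<30h\ell\dim\tilde A$, and so $m\le4n+3\le123h\ell\dim\tilde A$.
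\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(i)]
After a translation it is enough to estimate $\|S_0\|_E$ when $0\notin E\neq\emptyset$. Put $h=h(E)+1$ and $\ell=\lceil\log_2N\rceil+1$. All layers have centre $0$.

Let $r_1=\min_{\xi\in E}|\xi|$. Given $r_k$, choose among the $h$-layers $A\subset E$ with $r(A)\ge r_k$ one, $A_k$, for which $R_k=R(A_k)$ is minimal, and put $r_{k+1}=2R_k$. As $E$ contains no $h$-nest, there is a first index $J\le h$ for which no such layer exists. Put $R_J=\infty$. By construction Lemma~\ref{lem:real} applies to each of the sets
\[
F_k=\{\xi\in E:r_k\le|\xi|<R_k\},\qquad1\le k\le J,
\]
and so $\|S_0\|_{F_k}\le Ch\ell^4$.

To join these estimates we use a dyadic partition of unity. Let $v_j(\xi)=2\Delta(2^{-j-1}\xi)-\Delta(2^{-j}\xi)$ and $w_j=v_j-v_{j-1}$ for $j\in\Z$. Then $\sum_jw_j=1$ off the origin, and $w_j(\xi)=0$ unless $|\xi|\in W_j=(2^{j-1},2^{j+1})$. Finite sums of consecutive $w_j$ telescope, so they are multipliers of norm at most $6$. The functions $w_j1_{(-\infty,0)}$ are dilates of one continuous piecewise linear function of compact support, so $\|S_0T_{w_j}\|\le C$.

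Only the finitely many $j$ for which $W_j$ meets $[r_1,\max_{\xi\in E}|\xi|]$ matter. For each $k$, those with $W_j\subset(r_k,R_k)$ are consecutive, and the sum of the corresponding $T_{w_j}$ maps $\Pol(E)$ into $\Pol(F_k)$. For any other $j$, the interval $W_j$ contains $r_1$ or meets one of the intervals $[R_k,2R_k]$ with $k<J$. There are at most $3J$ such $j$. Altogether
\[
\|S_0\|_E\le6J\cdot Ch\ell^4+3J\cdot C,
\]
which gives the claim since $J\le h$.
\end{proof}

\subsection{The lower estimate}

We first round the gaps, so that each layer depends on few generators. Then we shift every point by a random combination of the generators of the layers inside it. The effect is that, at each $t$, essentially only one layer contributes to our test polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:finite}(ii)]
We may assume that $x=0$. Let $M=2^\ell$ be the least power of two with $M\ge9N$, and put $J=\lfloor\sqrt h/(3\ell)\rfloor$. If $J=0$ the identity map will do, because $\bc(E)\ge1$. So let $J\ge1$. We construct $\Phi$ with $\bc(\Phi(E))\ge J/23$.

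\emph{Choice of layers.} There is a power of two $n$ such that at least $h/\ell$ layers $A$ satisfy $n\le n(A)<2n$. Keeping every $3\ell$th of these leaves at least $h/(3\ell^2)\ge J$ layers. Call $J$ of them $A_1,\dots,A_J$, from the inside outwards, and write $n_k,r_k,R_k$ for $n(A_k),r(A_k),R(A_k)$. By \eqref{geom}, and since $2n>n_k\ge h\ge9J^2$,
\begin{equation}\label{param}
R_{k-1}\le M^{-3}r_k,\qquad n\ge J,\qquad J^2\le M .
\end{equation}
Let $\Gamma_k$ be the set of the numbers $2^v/M$, where $v$ is the scale of a gap of $A_k\cup\{0\}$. These sets are disjoint, because $\Gamma_k\subset(r_k/(2M),R_k/M]$. Their union $\Gamma$ satisfies $|\Gamma|\le\min(N,2nJ/h)$. We write $\Gamma_{<k}=\Gamma_1\cup\dots\cup\Gamma_{k-1}$.

\emph{The perturbation.} Keeping $0$ fixed, round each gap of $A_k\cup\{0\}$ down to a multiple of $2^v/M$, where $v$ is its scale. A gap $g$ changes by at most $g/M$, and $a\in A_k$ moves to a point
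\[
a'=\sum_{\gamma\in\Gamma_k}z_{a,\gamma}\gamma,\qquad z_{a,\gamma}\in\Z,\quad\sum_{\gamma\in\Gamma_k}|z_{a,\gamma}|\le2Mn_k\le M^2 .
\]
For $a\in A_k$ and $\gamma\in\Gamma_{<k}$, let the $z_{a,\gamma}$ be independent random variables, uniformly distributed on $\{1,\dots,M^3\}$. Put $z_{a,\gamma}=0$ for the remaining $\gamma$, and define
\[
\Phi(a)=\sum_{\gamma\in\Gamma}z_{a,\gamma}\gamma .
\]
For $k\geq2$ the elements of $\Gamma_{<k}$ are distinct powers of two not exceeding $R_{k-1}/M$. Hence \eqref{param} gives $0\le\Phi(a)-a'\le2r_k/M$ for all $k$, and in particular $|\Phi(a)-a|\le3|a|/M$. Let $\Phi$ fix $0$ and every $\xi$ with $|\xi|\ge2R$, and interpolate linearly.

To check the slopes, let $0\le a<b\le2R$ be consecutive nodes; negative nodes are treated in the same way. If both lie in one layer $A_k$, then $\Phi(b)-\Phi(a)$ differs from $b-a$ by at most $(b-a)/M+2r_k/M\le3(b-a)/M$. Otherwise $a\le b/2$, and the difference is at most $3(a+b)/M\le9(b-a)/M$. So for every outcome the slopes lie in $[1-1/N,1+1/N]$.

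\emph{The test polynomial.} For $\theta\in\R^\Gamma$ let
\[
F(\theta)=\sum_{k=1}^J\frac1{n_k}\sum_{a\in A_k}\sgn(a)\exp\Big(-i\sum_{\gamma\in\Gamma}z_{a,\gamma}\theta_\gamma\Big).
\]
The function $f(t)=F\big((\gamma t)_{\gamma\in\Gamma}\big)$ belongs to $\Pol(\Phi(E))$, and $S_0f(0)=-J$. As $F$ is $2\pi$-periodic in each variable, it is enough to find an outcome for which $|F|\le23$ on $[-\pi,\pi]^\Gamma$.

Fix $\theta$ in this cube. Then $\mathbb EF(\theta)=\sum_kP_k\Psi_k$, where
\[
P_k=\frac1{n_k}\sum_{a\in A_k}\sgn(a)\exp\Big(-i\sum_{\gamma\in\Gamma_k}z_{a,\gamma}\theta_\gamma\Big),\qquad
\Psi_k=\prod_{\gamma\in\Gamma_{<k}}\Big(\frac1{M^3}\sum_{j=1}^{M^3}e^{-ij\theta_\gamma}\Big).
\]
Put $\delta_k=\max_{\gamma\in\Gamma_k}|\theta_\gamma|$. The signs in $P_k$ add up to zero, so $|P_k|\le2\min(1,M^2\delta_k)$. Also $|\Psi_k|\le1$, and summing a geometric series gives $|\Psi_k|\le\pi/(M^3\delta_j)$ for every $j<k$.

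Let $k_0$ be the first index with $\delta_{k_0}>1/(M^2J)$, and $k_0=J+1$ if there is none. For $k<k_0$ we have $|P_k|\le2/J$. For $k>k_0$ we have $|\Psi_k|\le\pi J/M\le\pi/J$. Therefore
\begin{equation}\label{mean}
|\mathbb EF(\theta)|\le2+2+2\pi<11 .
\end{equation}

The summands of $F(\theta)$ are independent, and the squares of their moduli add up to $\sum_k2/n_k\le2J/n$. Hoeffding's inequality, applied to the real and the imaginary part with deviation $4$, gives
\[
\mathbb P\big(|F(\theta)-\mathbb EF(\theta)|>8\big)\le4e^{-4n/J}.
\]
Take a grid with $M^5$ points in each coordinate, such that every point of the cube is within $\pi/M^5$ of the grid in the maximum norm. Since $h\ge9\ell^2J^2$ and $\ell\ge5$, the grid has at most
\[
M^{5|\Gamma|}\le e^{10\ell nJ/h}\le e^{n/J}
\]
points. As $4e^{-3n/J}<1$, by \eqref{mean} there is an outcome with $|F|\le19$ on the whole grid.

Finally, $\sum_\gamma|z_{a,\gamma}|\le M^2+NM^3\le M^4$ for every $a$, and the moduli of the coefficients of $F$ add up to $2J\le M$. So $F$ is $M^5$-Lipschitz for the maximum norm, and $|F|\le19+\pi<23$ everywhere.
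\end{proof}

\section{The Fr\'echet spaces}

We return to Dirichlet series. The link with the previous section is the number
\[
B(\lambda)=\limsup_{m\to\infty}\frac{\log^+\bc(\Lambda_m)}m\in[0,\infty],\qquad\text{where }\Lambda_m=\Lambda\cap[m-1,m+1],\quad m=0,1,2,\dots
\]

\subsection{Abscissas}

The first part of the next theorem is the usual passage from partial sum estimates to uniform convergence, as in \cite{Bayart,Schoolmann}. The point of the second part is that the extremal series converges on the whole right half plane.

\begin{theorem}\label{thm:strip}
Let $\lambda$ be any frequency.
\begin{enumerate}[(i)]
\item $\sigma_u(D)\le B(\lambda)$ for every $D\in\Hinf(\lambda)$.
\item If $B(\lambda)>0$, then there is $D\in\Dinf(\lambda)$ whose partial sums are not uniformly bounded on any line $[\re=\sigma]$ with $0<\sigma<B(\lambda)$. In particular, $\sigma_b(D)\le0$ and $\sigma_u(D)=B(\lambda)$.
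\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $D=\sum a_ne^{-\lambda_ns}$ correspond to $g\in L_\infty(G)$. The polynomial
\[
f_m=\sum_n\Delta(\lambda_n-m)a_ne_{\lambda_n}\in\Pol(\Lambda_m)
\]
is the convolution of $g$ with a measure of norm one carried by $\R\subset G$, so $\|f_m\|_\infty\le\|g\|_\infty$. Since $\sum_{m\ge0}\Delta(\xi-m)=1$ for $\xi\ge0$,
\[
\Big\|\sum_{\lambda_n<x}a_ne_{\lambda_n}\Big\|_\infty=\Big\|\sum_{0\le m<x+1}S_xf_m\Big\|_\infty\le\|g\|_\infty\sum_{0\le m<x+1}\bc(\Lambda_m).
\]
Now apply \eqref{cahen}.

(ii) Choose positive integers $m_k$ with $m_{k+1}\ge m_k+3$, $\Lambda_{m_k}\neq\emptyset$ and $m_k^{-1}\log\bc(\Lambda_{m_k})\to B(\lambda)$. Choose $P_k\in\Pol(\Lambda_{m_k})$ of norm one and $x_k\in\R$ with $\|S_{x_k}P_k\|_\infty=\bc(\Lambda_{m_k})$.

By \eqref{carleson}, the continuous function $\max_x|S_xP_k|$ takes a value at most $C_0$ somewhere on $G$. It is therefore at most $2C_0$ at some $t_k\in\R$. Replacing $P_k$ by $P_k(\cdot+t_k)$, which changes none of the norms, we may assume that
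\begin{equation}\label{good}
|S_xP_k(0)|\le2C_0\qquad\text{for all }x\text{ and }k .
\end{equation}
Let $D^{(k)}$ be the Dirichlet polynomial with $D^{(k)}(it)=P_k(t)$. It is bounded by $1$ on $[\re\ge0]$, as $e^{-\sigma|\xi|}$ is a contractive multiplier. The frequencies of these polynomials lie in disjoint successive intervals, so $D=\sum_kk^{-2}D^{(k)}$ is a $\lambda$-Dirichlet series. By \eqref{good} it converges at $s=0$, and hence on $[\re>0]$. Its sum there is $\sum_kk^{-2}D^{(k)}(s)$, which is bounded. Thus $D\in\Dinf(\lambda)$.

Suppose that the partial sums of $D$ are bounded by $K$ on $[\re=\sigma]$, where $\sigma>0$. With $\phi(\xi)=e^{-\sigma\xi}$, the difference of two partial sums gives $\|T_\phi S_{x_k}P_k\|_\infty\le2Kk^2$. Let $\chi$ be a smooth function of compact support which equals $e^{\sigma\xi}$ on $[-1,1]$. On $\Lambda_m$ we have $1/\phi(\xi)=e^{\sigma m}\chi(\xi-m)$, and so by Section~\ref{sec:mult}
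\[
\bc(\Lambda_{m_k})=\|S_{x_k}P_k\|_\infty\le C(\sigma)Kk^2e^{\sigma m_k}.
\]
As $k\le m_k$, this gives $B(\lambda)\le\sigma$. Consequently $\sigma_u(D)\ge B(\lambda)$, and equality follows from (i) and \eqref{incl}.
\end{proof}

\subsection{Bases}

We can now add the basis property to the equivalences of Theorem~\ref{thm:known}. This shows that the frequency asked for after \cite[Theorem~5.5]{DFSS} does not exist.

\begin{theorem}\label{thm:basis}
The following are equivalent for an arbitrary frequency $\lambda$.
\begin{enumerate}[(i)]
\item Bohr's theorem holds for $\lambda$.
\item $\Dplus(\lambda)$ is a Fr\'echet space.
\item The monomials are a basis of $\Dplus(\lambda)$.
\item The monomials are a basis of $\Dplus(\lambda)$ for the weak topology.
\item $\sigma_b(D)=\sigma_u(D)$ for every $\lambda$-Dirichlet series $D$.
\item $B(\lambda)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
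Theorem~\ref{thm:known} gives (ii)$\Leftrightarrow$(i)$\Rightarrow$(iii). The coefficient functionals are continuous, so the only possible weak expansion of a series $D$ in monomials is $D$ itself. In particular (iii) implies (iv). Translation gives (i)$\Rightarrow$(v), and (vi)$\Rightarrow$(i) follows from \eqref{incl} and Theorem~\ref{thm:strip}(i).

Finally, suppose that $B(\lambda)>0$ and take $D$ from Theorem~\ref{thm:strip}(ii). It violates (v). Its partial sums are unbounded in $\Dplus(\lambda)$, so they do not converge weakly, and (iv) fails too.
\end{proof}

\subsection{Gaps}

We say that $\lambda$ satisfies the gap condition (GC) if it has no exponentially large nests:
\begin{equation}\tag{GC}
\forall\delta>0\ \exists C>0\ \forall x>0:\quad h\big(\Lambda\cap[0,x]\big)\le Ce^{\delta x}.
\end{equation}
The following is our main result. By Theorem~\ref{thm:basis}, ``Bohr's theorem holds for $\mu$'' may be replaced in it by ``$\Dplus(\mu)$ is a Fr\'echet space'' or by ``the monomials are a basis of $\Dplus(\mu)$''.

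\begin{theorem}\label{thm:gaps}
Let $\lambda$ be a frequency with $\log\log n=o(\lambda_n)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\lambda$ satisfies \textup{(GC)}.
\item Bohr's theorem holds for every frequency $\mu$ for which the quotients $\dfrac{\mu_{n+1}-\mu_n}{\lambda_{n+1}-\lambda_n}$ are bounded above and below by positive constants.
\item Bohr's theorem holds for every frequency $\mu$ with $\dfrac{\mu_{n+1}-\mu_n}{\lambda_{n+1}-\lambda_n}\to1$ and $\mu_n-\lambda_n\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N(x)=2+|\Lambda\cap[0,x]|$. The growth condition gives $\log N(x)=e^{o(x)}$.

(i)$\Rightarrow$(ii). Let the quotients lie in $[2^{-b},2^b]$, where $b\in\mathbb N$. The piecewise linear map which sends $\mu_n$ to $\lambda_n$ has slopes in the same interval. It sends the set $E_m=\{\mu_n\}\cap[m-1,m+1]$ into $\Lambda\cap[0,x_m]$, where $x_m=\lambda_1+2^b(m+1)$.

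Apply this map to an $h$-nest in $E_m$ and to its centre. The scale of each gap changes by at most $b$, so the image of each layer is an $h'$-layer with $h'=\lfloor h/(2b+1)\rfloor$, provided that $h'\geq1$. By \eqref{geom}, the images of every $(2b+1)$th layer are separated as required in a nest. Hence
\[
h(E_m)\le(2b+1)\big(1+h(\Lambda\cap[0,x_m])\big)\le e^{o(m)}.
\]
Since also $|E_m|\le N(x_m)$, Theorem~\ref{thm:finite}(i) gives $\bc(E_m)\le e^{o(m)}$. So $B(\mu)=0$, and Theorem~\ref{thm:basis} applies.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). If (GC) fails, there are $\delta>0$, $x_i\to\infty$ and $h_i$-nests in $\Lambda\cap[0,x_i]$ with $h_i\ge e^{\delta x_i}$. Let $Y_i$ be the nest formed by the inner $\lfloor h_i/2\rfloor$ layers, with centre $y_i\le x_i$ and radius $\rho_i$. By \eqref{geom}, $\rho_i\le2^{-h_i/2}x_i\to0$. Since $|Y_i|\to\infty$, it follows that $y_i\to\infty$. Passing to a subsequence, we may assume that the intervals $I_i=[y_i-2\rho_i,y_i+2\rho_i]$ are disjoint, lie in $(0,\infty)$ and have length at most one.

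Apply Theorem~\ref{thm:finite}(ii) to $Y_i$ with $N=N(x_i)$. Let $\Phi$ agree with the resulting map on each $I_i$ and with the identity elsewhere, and put $\mu_n=\Phi(\lambda_n)$. The slopes of $\Phi$ tend to $1$ at infinity, and $\Phi(I_i)=I_i$. So $\mu$ is a frequency of the kind described in (iii). If $m_i\le x_i+1$ is an integer nearest to $y_i$, then $\Phi(Y_i)\subset[m_i-1,m_i+1]$ and
\[
\bc(\Phi(Y_i))\ge c\,\frac{\sqrt{\lfloor h_i/2\rfloor}}{\log N(x_i)}\ge e^{(\delta/2-o(1))x_i}.
\]
Thus $B(\mu)\ge\delta/2$, and Bohr's theorem fails for $\mu$ by Theorem~\ref{thm:basis}.
\end{proof}

\begin{remark}\label{rem:NC}
Condition (NC) implies both the growth condition and (GC), so Theorem~\ref{thm:gaps} contains Bayart's criterion. Indeed, fix $\delta>0$, let $x$ be large and put $K=\lceil e^{\delta x}\rceil$. By \eqref{NC2}, any $K+1$ points of $\Lambda\cap[0,x]$ form a set of diameter at least $e^{-K}$. Hence $|\Lambda\cap[0,x]|\le K(1+xe^K)$, which gives the growth condition. If $\Lambda\cap[0,x]$ contains an $h$-nest with $h\ge K$, then its innermost layer has more than $K$ points and diameter at most $2^{2-h}x$. So $2^h\le4xe^K$, which gives (GC). Example~\ref{ex}(b) shows that the converse is false.
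\end{remark}

The conditions of Bohr, Landau and Bayart all bound distances between frequencies from below. Among conditions of that type, (NC) cannot be improved. Here no growth assumption is needed.

\begin{theorem}\label{thm:NC}
The following are equivalent for an arbitrary frequency $\lambda$.
\begin{enumerate}[(i)]
\item $\lambda$ satisfies \textup{(NC)}.
\item Bohr's theorem holds for every frequency $\mu$ with $\mu_{n+1}-\mu_n\ge\lambda_{n+1}-\lambda_n$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Fix $\delta>0$. For large $n$ we have $\mu_n\ge\lambda_n-\lambda_1\ge\lambda_n/2$, and so $K'=\lceil e^{\delta\mu_n}\rceil\ge K=\lceil e^{\delta\lambda_n/2}\rceil$. By \eqref{NC2},
\[
\mu_{n+K'}-\mu_n\ge\lambda_{n+K}-\lambda_n\ge e^{-K}\ge e^{-K'}.
\]
Thus $\mu$ satisfies (NC), and hence Bohr's theorem.

(ii)$\Rightarrow$(i). Suppose that, for some $\delta>0$, \eqref{NC2} fails for infinitely many $n$. For such an $n$ let $K=\lceil e^{\delta\lambda_n}\rceil$ and $h=\lfloor\sqrt{K/2}\rfloor$. Apply Theorem~\ref{thm:finite}(ii) with $N=K$ to the nest $Z_h$ from \eqref{model}, and put $Y_n=2e^{-K}\Phi(Z_h)$. This set has at most $K$ points, its gaps are at least $e^{-K}$, and
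\[
\bc(Y_n)\ge c\,\frac{K^{1/4}}{\log K},\qquad\operatorname{diam}Y_n\le3e^{-K}(2h)^h\longrightarrow0 .
\]
Choose infinitely many of these $n$ so that the index blocks $[n,n+K]$ are disjoint and the diameters add up to at most $1$. For each of them, replace the first $|Y_n|-1$ gaps after $\lambda_n$ by the gaps of $Y_n$. The old gaps were smaller than $e^{-K}$. Keeping $\lambda_1$ and all other gaps, we obtain a frequency $\mu$ as in (ii), with $0\le\mu_j-\lambda_j\le1$ for all $j$. It contains a translate of $Y_n$ starting at $\mu_n$. Therefore $B(\mu)\ge\delta/4$, and Bohr's theorem fails for $\mu$.
\end{proof}

\subsection{Examples}

The first two examples have the same growth and equally small gaps, but lie on opposite sides of Theorem~\ref{thm:gaps}.

\begin{example}\label{ex}
For $m\ge1$ put $h=2^m$ and $V_m=\frac12(2h)^{-h}Z_h\subset[-\frac14,\frac14]$. Both of the following frequencies have $L(\lambda)=\log4$, so they satisfy the growth condition.
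\begin{enumerate}[(a)]
\item The frequency with $\Lambda=\bigcup_m(m+V_m)$ fails (GC). So some frequency with asymptotically the same gaps fails Bohr's theorem.

\item Let $\Lambda=\bigcup_m(m+(V_m)_+)$. For large $m$, the first $2^m$ points of the $m$th cluster lie in an interval shorter than $e^{-2^m}$. So \eqref{NC2} fails with $\delta=1/2$, and $\lambda$ does not satisfy (NC).

However, (GC) holds. Take a nest in $\Lambda\cap[0,x]$ and discard its $\lceil\log_2x\rceil+3$ outer layers. The remaining layers $A_1,\dots,A_j$, if there are any, lie within $1/8$ of the centre, and hence in one cluster. The gaps of a cluster do not decrease from left to right, so all those which begin to the left of the centre are at most $2R(A_1)$. By \eqref{geom}, for $j\geq 2$ the layer $A_j$ has a point at least $2^{j-1}R(A_1)$ to the left of the centre. The cluster therefore has at least $2^{j-2}$ points, and it has at most $4^x$. Thus $h(\Lambda\cap[0,x])=O(x)$. Consequently $\Dplus(\mu)$ is a Fr\'echet space with the monomials as a basis for every $\mu$ whose gaps are comparable to those of $\lambda$.
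\end{enumerate}
\end{example}

The frequency $\lambda=(\log\log n)_{n\ge3}$ just misses the growth condition, and the sizes of its gaps do not force Bohr's theorem. Indeed, replace the terms with $4^j\le n\le4^j+2^j$ by an arithmetic progression with the same endpoints. The new frequency $\mu$ has asymptotically the same gaps. By the classical lower bound for partial sums of trigonometric polynomials, the $j$th progression has basis constant at least $cj$. It lies at $\log j+O(1)$, so $B(\mu)\ge1$.

A positive answer for $\lambda$ itself must therefore use its arithmetic. We obtain one under an unproved hypothesis, which is a special case of Schanuel's conjecture. The common majorant for the kernels in the proof is a device from \cite[Section~4]{Bayart}.

\begin{proposition}
Assume that the logarithms of the primes are algebraically independent over $\Q$. Then $\lambda=(\log\log n)_{n\ge3}$ has all the properties in Theorem~\ref{thm:basis}.
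\end{proposition}

\begin{proof}
Let $q$ range over the integers $q\ge2$ which are not perfect powers. The numbers $\log q$ are pairwise non-proportional linear forms in the logarithms of the primes. By the hypothesis and unique factorisation of polynomials, a finite product $\prod_q(\log q)^{d_q}$ with $d_q\in\Z$ is rational only if all $d_q$ vanish. So the numbers $\log\log q$, together with the logarithms of the primes, are $\Q$-linearly independent.

Each $n$ is uniquely of the form $q^k$, and then $\log\log n=\log\log q+\log k$. Hence every $f\in\Pol(\Lambda_m)$ can be written as
\[
f(t)=\sum_qe^{-it\log\log q}f_q(t),\qquad f_q(t)=\sum_{k<K}c_{q,k}k^{-it},\qquad K=e^{m+2},
\]
and Kronecker's theorem gives $\|f\|_\infty=\sup_t\sum_q|f_q(t)|$.

The operator $S_x$ replaces $f_q$ by $0$ or by its partial sum over $k\le k_q$, for some $k_q<K$. This partial sum is $T_\phi f_q$, where $\phi$ is the even trapezoid which equals $1$ for $|\xi|\le\log k_q$ and $0$ for $|\xi|\ge\log k_q+1/(2K)$. The kernel of $\phi$ is
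\[
\frac{\sin\big((\log k_q+1/(4K))u\big)}{\pi u}\cdot\frac{\sin(u/(4K))}{u/(4K)},
\]
whose modulus is at most $W(u)=\min(m+3,|u|^{-1},4Ku^{-2})$, independently of $q$. So
\[
|S_xf(t)|\le\int_\R W(u)\sum_q|f_q(t+u)|\,du\le C(m+1)\|f\|_\infty ,
\]
and $B(\lambda)=0$.
\end{proof}

\subsection{Nuclearity}

The necessity of $L(\lambda)=0$ for nuclearity was derived in \cite{DFSS} from the Grothendieck--Pietsch criterion, which needs a basis. For this reason completeness was assumed for $\Dplus(\lambda)$, and Bohr's theorem for $\mathcal H_{1,+}(\lambda)$ and $\mathcal H_{\infty,+}(\lambda)$. We use instead Pietsch's eigenvalue inequality \cite[Section~2.a]{Konig}: the $\ell_2$-norm of the eigenvalues of an operator on a complex Banach space is at most its $2$-summing norm.

\begin{theorem}
Let $\lambda$ be any frequency, and let $\mathfrak X(\lambda)$ be $\Dinf(\lambda)$ or an admissible Banach space, for instance $\mathcal H_p(\lambda)$ with $1\le p\le\infty$. Then $\mathfrak X_+(\lambda)$ is nuclear if and only if $L(\lambda)=0$.
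\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:known}(ii). Suppose that $\mathfrak X_+(\lambda)$ is nuclear and fix $k$. There is $m>k$ such that the identity from $(\mathfrak X_+(\lambda),\|\cdot\|_m)$ to $(\mathfrak X_+(\lambda),\|\cdot\|_k)$ is nuclear, and hence $2$-summing, say with constant $K$.

Let $X_N$ be the span of the first $N$ monomials in $\mathfrak X(\lambda)$. The $2$-summing inequality passes to subspaces of the domain and of the range, so the operator $D\mapsto D_{1/k-1/m}$ on $X_N$ has $2$-summing norm at most $K$. Its eigenvalues are $e^{-\lambda_n(1/k-1/m)}$ for $n\le N$. Therefore
\[
Ne^{-2\lambda_N/k}\le\sum_{n=1}^Ne^{-2\lambda_n(1/k-1/m)}\le K^2\qquad\text{for all }N.
\]
This gives $L(\lambda)\le2/k$ for every $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bayart}
F.~Bayart.
Convergence and almost sure properties in Hardy spaces of Dirichlet series.
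\emph{Math. Ann.}, 382:1485--1515, 2022. arXiv:2101.02990.

\bibitem{Bohr}
H.~Bohr.
\"Uber die gleichm\"a\ss ige Konvergenz Dirichletscher Reihen.
\emph{J. Reine Angew. Math.}, 143:203--211, 1913.

\bibitem{Bonet}
J.~Bonet.
The Fr\'echet Schwartz algebra of uniformly convergent Dirichlet series.
\emph{Proc. Edinb. Math. Soc. (2)}, 61(4):933--942, 2018.

\bibitem{Bourgain}
J.~Bourgain.
Sur les sommes de sinus.
In \emph{Harmonic analysis: study group on translation-invariant Banach spaces}, Publ. Math. Orsay, 1984.

\bibitem{DT}
A.~Debrouwere and Y.~Tranoy.
Riesz summability of Dirichlet series generating holomorphic functions of finite order.
arXiv:2606.07255, 2026.

\bibitem{DFSS}
A.~Defant, T.~Fern\'andez-Vidal, I.~Schoolmann, and P.~Sevilla-Peris.
Fr\'echet spaces of general Dirichlet series.
arXiv:2012.08477, 2020.

\bibitem{DS1}
A.~Defant and I.~Schoolmann.
$\mathcal H_p$-theory of general Dirichlet series.
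\emph{J. Fourier Anal. Appl.}, 25(6):3220--3258, 2019.

\bibitem{DS2}
A.~Defant and I.~Schoolmann.
Riesz means in Hardy spaces on Dirichlet groups.
\emph{Math. Ann.}, 378:57--96, 2020.

\bibitem{DS3}
A.~Defant and I.~Schoolmann.
Variants of a theorem of Helson on general Dirichlet series.
\emph{J. Funct. Anal.}, 279(5):108569, 2020.

\bibitem{Konig}
H.~K\"onig.
\emph{Eigenvalue distribution of compact operators}.
Birkh\"auser, Basel, 1986.

\bibitem{Landau}
E.~Landau.
\"Uber die gleichm\"a\ss ige Konvergenz Dirichletscher Reihen.
\emph{Math. Z.}, 11:317--318, 1921.

\bibitem{Mela}
J.-F.~M\'ela.
Mesures $\varepsilon$-idempotentes de norme born\'ee.
\emph{Studia Math.}, 72:131--149, 1982.

\bibitem{Neder}
L.~Neder.
Zum Konvergenzproblem der Dirichletschen Reihen beschr\"ankter Funktionen.
\emph{Math. Z.}, 14:149--158, 1922.

\bibitem{Schoolmann}
I.~Schoolmann.
On Bohr's theorem for general Dirichlet series.
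\emph{Math. Nachr.}, 293(8):1591--1612, 2020.

\end{thebibliography}
\end{document}
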